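\documentclass[aps,prl,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm,times}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\openone}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bfa}{\mathbf{a}}

\begin{document}

\title{Detecting Genuine Multipartite Quantum Nonlocality:\\ Inequalities with Optimal Noise Scaling in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much white noise genuine multipartite nonlocality can withstand in high dimensions. We first derive a family of Svetlichny-type inequalities with binary outcomes for any number $m\geq3$ of parties. The $d$-dimensional Greenberger-Horne-Zeilinger state violates them down to a visibility of order $(\ln d/d)^{m-1}$, which is within a polylogarithmic factor of the point where the state becomes fully separable. We then construct a hidden variable model, valid for all generalized measurements, which shows that no inequality can do better by more than a factor depending on $m$ alone. Finally, we show that the lowest critical visibility among all states is of order $(\ln d)^2/d^m$, and that it is reached within the same family.
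\end{abstract}

\maketitle

Entangled states give rise to correlations that no local model can explain \cite{review}. A standard way to quantify this effect is to mix the state with white noise and to ask when the nonlocality disappears. A complete answer requires both a Bell inequality that is violated above the threshold and a model that works for all measurements below it.

With $m\geq3$ parties, the question can be asked of genuine multipartite nonlocality, which persists even when the parties may gather into two groups. For a state $\rho$ of $m$ systems of dimension $d$, let
\begin{equation}\label{noisy}
\rho_w=w\rho+(1-w)\,\id/d^m .
\end{equation}
The critical visibility $w_c(\rho)$ is the supremum of the $w\in[0,1]$ for which no local measurements on $\rho_w$ produce genuine multipartite nonlocality. The central example is the Greenberger-Horne-Zeilinger (GHZ) state $d^{-1/2}\sum_{i=0}^{d-1}\ket{i}^{\otimes m}$.

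Svetlichny's inequality \cite{svet} and its $m$-party versions \cite{svetgen} give $w_c\leq1/\sqrt2$ for the GHZ state of qubits. Bancal, Brunner, Gisin, and Liang \cite{bbgl} extended these inequalities to arbitrary $d$ (see also Ref.~\cite{chen}). They found a visibility of $0.6861$ for a GHZ-like state of qutrits, and expected this value not to depend on $m$. With measurements in orthonormal bases, their inequalities cannot be violated below $w=1/2$ in any dimension \cite{fn:half}. Versions with more settings were given in Refs.~\cite{chained}. To our knowledge, the lowest visibilities available so far follow from the unbounded violations of Amr, Palazuelos, and de Vicente \cite{amr}, recently extended to general networks \cite{miethlinger}. These use Khot-Vishnoi games \cite{kv} on networks of entangled pairs, and give $w_c\leq\mathrm{polylog}(d)/d$ for such states. This is still far from the separability threshold, which for the GHZ state is $w=1/(1+d^{m-1})$ \cite{pittenger}. In the other direction, local models are known for noisy bipartite states \cite{werner,almeida} and for specially constructed multipartite states \cite{gmelocal}.

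In this Letter, we find the order of $w_c$ for any number of parties. For all $m\geq3$ and $d\geq2$, we prove that
\begin{equation}\label{main}
\frac19\Big(\frac{\ln d}{8d}\Big)^{m-1}\leq w_c(\mathrm{GHZ})\leq 6\Big(\frac{75\,m\ln d}{d}\Big)^{m-1}.
\end{equation}
We also show that the most resistant states obey
\begin{equation}\label{best}
\frac{(m-1)^2(\ln d)^2}{576\,d^m}\leq\inf_\rho w_c(\rho)\leq C_m\frac{(\ln d)^2}{d^m},
\end{equation}
where $C_m$ depends only on $m$. We start with a new inequality for three parties and extend it to arbitrary $m$. Its quantum violations give the upper bounds. We then establish the lower bounds with an explicit model.

\emph{Simple inequality for three parties.} -- Party $j$ receives a setting $X_j$ and returns an outcome $a_j$. The correlations admit a bipartition model if
\begin{equation}\label{hybrid}
P(a|X)=\sum_G\int\! d\lambda\;\omega_G(\lambda)\,P_G(a_G|X_G,\lambda)\,P_{\bar G}(a_{\bar G}|X_{\bar G},\lambda).
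\end{equation}
Here $G$ runs over the nonempty proper subsets of the parties, $\bar G$ is the complement of $G$, and the weights $\omega_G(\lambda)\geq0$ are normalized. As in Refs.~\cite{svet,bbgl}, the behavior inside each group is unrestricted. Correlations that are not of this form are genuinely multipartite nonlocal.

Consider Alice, Bob, and Charlie. Their settings are strings $X_j\in\{\pm1\}^k$, and their outcomes are binary, ``click'' or ``no click''. We only use the probability $p(X)$ that all parties click. Let $Z=X_1X_2X_3$ be the entrywise product of the settings, and define
\begin{equation}\label{W3}
W(\epsilon)=\E\Big[p(X)\prod_{i=1}^k(1+\epsilon Z_i)\Big],
\end{equation}
where $\E$ is the uniform average. Thus $W(\epsilon)$ is the probability of a triple click when the settings are drawn so that each entry of $Z$ has mean $\epsilon$. We claim that every bipartition model satisfies
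\begin{equation}\label{I3}
W(0)-\tfrac92W(-\eta)-\tfrac18W(\eta)\leq e^{-D},
\end{equation}
where $D>0$, $k\geq203+54D$, and $\eta=3/\sqrt k$. Two observations lie behind this inequality.

\begin{itemize}
\item \emph{Observation 1.} For the bipartition A/BC, put $x=X_1$ and $y=X_2X_3$. Averaging over the remaining freedom in the settings gives, at fixed $\lambda$, $W(\epsilon)=f(\epsilon)$ with
\begin{equation}\label{f}
f(\epsilon)=\E\Big[A(x)B(y)\prod_{i=1}^k(1+\epsilon x_iy_i)\Big].
\end{equation}
The functions $A$ and $B$ take values in $[0,1]$. The other bipartitions are identical, so every grouping faces the same two-party problem. This is the mechanism that Ref.~\cite{bbgl} identified in Svetlichny's inequality.

\item \emph{Observation 2.} Two separated parties cannot make $f(0)$ much larger than the geometric mean of $f(\pm\eta)$, unless $f(0)$ is exponentially small in $k$. Precisely, for all such $A,B$ and all $0\leq\eta\leq1/4$,
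\begin{equation}\label{key}
\sqrt{f(\eta)f(-\eta)}\;\geq\;e^{-\eta^4k}\,f(0)^{1+9\eta^2/4}.
\end{equation}
\end{itemize}

Quantum correlations escape this constraint. We will obtain values of $W(-\eta)$, $W(0)$, and $W(\eta)$ close to the ratio $1:10:37$.

Observation 2 comes from communication complexity. It is a quantitative form of the gap-Hamming bound of Chakrabarti and Regev \cite{cr}, in the skewed version of Montanaro \cite{montanaro}. Montanaro also introduced the comparison of a shifted squared inner product under three input distributions, which we use below. The passage from bounds of this kind to Bell inequalities is developed in Refs.~\cite{laplante}. Since we need explicit constants, we give a direct proof of \eqref{key}.

\emph{Inequalities for an arbitrary number of parties.} -- For a set $T$ of parties, let $Z_T$ be the entrywise product of the settings $X_j$ with $j\in T$. Let $W_T(\epsilon)$ be defined by \eqref{W3} with $Z_T$ in place of $Z$, where $p(X)$ is now the probability that all $m$ parties click. Write $W_0=\E\,p(X)$.

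Choose a family $\cT$ of $n$ sets such that every bipartition splits at least one of them. Choose also
\begin{equation}\label{params}
D>0,\quad k\geq203\,n^6+54\,n^3D,\quad \eta=3\sqrt{n^3/k}.
\end{equation}
Then every bipartition model satisfies
\begin{equation}\label{Im}
I=W_0-\sum_{T\in\cT}\Big[\frac{9n}{2}W_T(-\eta)+\frac{1}{8n}W_T(\eta)\Big]\leq e^{-D}.
\end{equation}
The simplest family consists of the single set of all parties. It gives an inequality that is symmetric under permutations, and reduces to \eqref{I3} for $m=3$. We will also use the star, which consists of the $m-1$ pairs $\{1,j\}$.

\emph{Proof of inequality \eqref{Im}.} -- By linearity, we may fix $G$ and $\lambda$, so that $p(X)=F(X_G)F'(X_{\bar G})$ with $0\leq F,F'\leq1$. Pick $T\in\cT$ meeting both $G$ and $\bar G$. Let $x$ and $y$ be the products of the settings in $T\cap G$ and in $T\cap\bar G$. For uniform settings, these strings are uniform and independent, and $Z_T=xy$. With $A(x)=\E[F|x]$ and $B(y)=\E[F'|y]$, we have $W_T(\epsilon)=f(\epsilon)$ and $W_0=f(0)$.

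All terms subtracted in \eqref{Im} are nonnegative, so there is nothing to prove if $f(0)\leq e^{-D}$. Suppose that $f(0)>e^{-D}$. The choice \eqref{params} gives $\eta<1/4$ and
\begin{equation}
\eta^4k+\tfrac94\eta^2D=\frac{81n^6+\frac{81}{4}n^3D}{k}<0.4<\ln\tfrac32 .
\end{equation}
Hence \eqref{key} implies
\begin{equation}
f(0)\leq\tfrac32\sqrt{f(\eta)f(-\eta)}\leq\frac{9n}{2}f(-\eta)+\frac{1}{8n}f(\eta),
\end{equation}
and so $I\leq0$. $\blacksquare$

\emph{Proof of inequality \eqref{key}.} -- We may assume that $f(0)=e^{-\Delta}>0$. Let $\nu_A$ and $\nu_B$ be the probability distributions proportional to $A$ and $B$. The idea is to correlate them slightly, one entry at a time, without changing either of them.

Let $\alpha_i$ be the mean of $x_i$ under $\nu_A$ given $x_1,\dots,x_{i-1}$, and define $\beta_i$ likewise for $\nu_B$. Put
\begin{equation*}
\xi_i=x_i-\alpha_i,\quad \zeta_i=y_i-\beta_i,\quad v_i=(1-\alpha_i^2)(1-\beta_i^2).
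\end{equation*}
For $\epsilon=\pm\eta$, define
\begin{equation}\label{pi}
\pi(x,y)=\nu_A(x)\,\nu_B(y)\prod_{i=1}^k(1+\epsilon\,\xi_i\zeta_i).
\end{equation}
Each factor is positive on the support of $\nu_A\nu_B$, where $|\xi_i\zeta_i|<4$. Given the earlier entries of both strings (the ``past''), the $i$th factor preserves the normalization and the conditional laws of $x_i$ and of $y_i$. Thus $\pi$ is a probability distribution with marginals $\nu_A$ and $\nu_B$. Given the past, $\xi_i$ and $\zeta_i$ have mean zero, and $\xi_i\zeta_i$ has mean $\epsilon v_i$. We write $\av{\cdot}$ for averages over $\pi$, and proceed in four steps.

(i) Since $A\leq1$, the relative entropy of $\nu_A$ with respect to the uniform distribution is at most $-\ln\E A$. By the chain rule and Pinsker's inequality, it is at least $\frac12\sum_i\av{\alpha_i^2}$. The same holds for $B$, and $\E A\,\E B=e^{-\Delta}$. Therefore
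\begin{equation}\label{deficit}
\sum_i\av{\alpha_i^2+\beta_i^2}\leq2\Delta,\qquad V:=\sum_i\av{v_i}\geq k-2\Delta .
\end{equation}

(ii) Revealing the entries one by one, any real function $g(x)$ can be written on the support of $\nu_A$ as $g=\av g+\sum_ig_i\xi_i$, where $g_i$ depends only on $x_1,\dots,x_{i-1}$. The terms are orthogonal, so $\sum_i\av{g_i^2(1-\alpha_i^2)}\leq\av{g^2}$. Expanding $h(y)$ in the same way gives $\av{gh}-\av g\av h=\epsilon\sum_i\av{g_ih_iv_i}$. Since $2|g_ih_i|v_i\leq g_i^2(1-\alpha_i^2)+h_i^2(1-\beta_i^2)$, we get
\begin{equation}
|\av{gh}-\av g\av h|\leq\frac\eta2\av{g^2+h^2}.
\end{equation}
Now $\av{x_iy_i}=\av{\alpha_i\beta_i}+\epsilon\av{v_i}$. Taking $g=\alpha_i$ and $h=\beta_i$, and summing over $i$, we find
\begin{equation}\label{gain}
\sum_i\av{x_iy_i}=C+\epsilon V+r,\qquad|r|\leq\eta\Delta .
\end{equation}
The number $C=\sum_i\av{\alpha_i}\av{\beta_i}$ involves only the marginals, so it does not depend on $\epsilon$.

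(iii) Let $U_i=\epsilon\xi_i\zeta_i$ and $H=\sum_i\av{\ln(1+U_i)}$. Given the past, the $i$th term of $H$ is the mean of $(1+U_i)\ln(1+U_i)$ with $x_i$ and $y_i$ drawn independently from their conditional laws. From $\ln(1+U)\leq U-U^2/2+U^3/3$ we have
\begin{equation*}
(1+U)\ln(1+U)\leq U+\frac{U^2}{2}-\frac{U^3}{6}+\frac{U^4}{3}.
\end{equation*}
The first four conditional moments of $\xi_i$ are $0$, $1-\alpha_i^2$, $-2\alpha_i(1-\alpha_i^2)$, and $(1-\alpha_i^2)(1+3\alpha_i^2)\leq4/3$, and similarly for $\zeta_i$. As $\sum_i\av{|\alpha_i\beta_i|}\leq\Delta$ by \eqref{deficit}, it follows that
\begin{equation}\label{cost}
H\leq\tfrac12\eta^2V+\tfrac23\eta^3\Delta+\tfrac{16}{27}\eta^4k .
\end{equation}

(iv) Put $\theta=\operatorname{artanh}\epsilon$, so that $\ln(1+\epsilon x_iy_i)=\frac12\ln(1-\eta^2)+\theta x_iy_i$. The ratio $f(\epsilon)/f(0)$ is the average over $\pi$ of $\prod_i(1+\epsilon x_iy_i)/(1+U_i)$. Jensen's inequality and \eqref{gain} give
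\begin{equation}
\ln\frac{f(\epsilon)}{f(0)}\geq\frac k2\ln(1-\eta^2)+\theta(C+\epsilon V+r)-H .
\end{equation}
For $\eta\leq1/4$ we have $\theta\epsilon\geq\eta^2$, $|\theta|\leq\frac{16}{15}\eta$, and $\frac12\ln(1-\eta^2)\geq-\frac12\eta^2-\frac13\eta^4$. With \eqref{cost} and then \eqref{deficit}, we obtain
\begin{align}
\ln\frac{f(\epsilon)}{f(0)}&\geq\theta C+\frac{\eta^2}{2}(V-k)-\Big(\frac{16}{15}+\frac16\Big)\eta^2\Delta-\frac{25}{27}\eta^4k\nonumber\\
&\geq\theta C-\tfrac94\eta^2\Delta-\eta^4k .
\end{align}
Averaging over the two signs of $\epsilon$ cancels $\theta C$ and yields \eqref{key}. $\blacksquare$

\emph{Quantum violations.} -- Each party projects onto one vector, which depends on its setting, and clicks if the projection succeeds. For white noise this gives $p(X)=d^{-m}$, and therefore $I=-(\frac92n^2-\frac78)d^{-m}$. We set $D=m\ln d$ and take the smallest integer $k$ allowed by \eqref{params}.

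For both the single set and the star, the strings $Z_T$ are independent and uniform when the settings are uniform. In both cases we will find a state and vectors such that, without noise,
\begin{equation}\label{square}
p(X)=\frac Kk\Big(\eta k+\sum_{T\in\cT}\sum_{i=1}^kZ_{T,i}\Big)^2
\end{equation}
for some $K>0$. Under the distribution that defines $W_T(\epsilon)$, the expression in parentheses has mean $(\eta+\epsilon)k$ and variance $(n-\epsilon^2)k$. Since $\eta^2k=9n^3$, we get
\begin{gather*}
W_0=K(9n^3+n),\\
W_T(-\eta)\leq Kn,\qquad W_T(\eta)\leq K(36n^3+n).
\end{gather*}
Hence $I\geq\frac78nK$. For the noisy state, \eqref{Im} is then violated whenever $\frac78nKw>(\frac92n^2+\frac18)d^{-m}$. This proves that
\begin{equation}\label{vis}
w_c\leq\frac{37\,n}{7Kd^m}.
\end{equation}

Consider first the GHZ state and the symmetric inequality, for which $n=1$. The upper bound in \eqref{main} is trivial unless $d>75m\ln d$. In that case $d>155$, so $m\ln d>15$ and
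\begin{equation*}
k\leq204+54\,m\ln d\leq68\,m\ln d<d .
\end{equation*}
With $s=\eta k=3\sqrt k$ and $N=k+s^{2/m}$, party $j$ projects onto
\begin{equation}
\frac{1}{\sqrt N}\Big(s^{1/m}\ket0+\sum_{i=1}^kX_{j,i}\ket i\Big).
\end{equation}
The amplitude for all parties to click is $(s+\sum_iZ_i)/\sqrt{dN^m}$, so \eqref{square} holds with $K=k/(dN^m)$. As $k\geq203$, we have $N\leq k+(9k)^{1/3}\leq1.1k\leq75m\ln d$. Then \eqref{vis} gives
\begin{equation}
w_c(\mathrm{GHZ})\leq\frac{37N}{7k}\Big(\frac Nd\Big)^{m-1}\leq6\Big(\frac{75\,m\ln d}{d}\Big)^{m-1},
\end{equation}
which is the upper bound in \eqref{main}.

This scaling has a simple origin. The vectors lie in a local subspace of dimension $k+1$. The product of these subspaces contains a fraction of about $k/d$ of the GHZ state, but only about $(k/d)^m$ of the noise. One would therefore like $k$ to be small, but the constant $e^{-D}$ in \eqref{Im} must not exceed the click rates, of order $d^{-m}$. This is achieved with $k$ of order $m\ln d$. No round is discarded, and no fair sampling assumption is made.

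Consider next the star, for which $n=m-1$, and assume that $d>k$. Take the state
\begin{equation}\label{star}
\ket\chi\propto\frac\eta n\ket0^{\otimes m}+\sum_{j=2}^m\sum_{i=1}^k\ket i_1\ket i_j\ket{0\cdots0}_{\rm rest},
\end{equation}
where the right-hand side has squared norm $(\eta/n)^2+nk\leq mk$. Party $j$ projects onto
\begin{equation}
\sqrt{\frac nm}\,\ket0+\frac{1}{\sqrt{mk}}\sum_{i=1}^kX_{j,i}\ket i .
\end{equation}
The overlap of the product of these vectors with the right-hand side of \eqref{star} is
\begin{equation*}
\Big(\frac nm\Big)^{(m-2)/2}\frac{1}{mk}\Big(\eta k+\sum_{j=2}^m\sum_{i=1}^kX_{1,i}X_{j,i}\Big).
\end{equation*}
Since $(n/m)^{m-2}\geq1/e$, Eq.~\eqref{square} holds with $K\geq1/(e\,m^3k^2)$, and \eqref{vis} gives
\begin{equation}
w_c(\chi)\leq15\,m^4k^2/d^m .
\end{equation}
For fixed $m$ we have $k=O(\ln d)$. The finitely many dimensions with $d\leq k$ are covered by enlarging $C_m$. This proves the upper bound in \eqref{best}.

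\emph{Tightness of the noise thresholds.} -- To limit what any inequality can achieve, we construct a bipartition model in which party 1 is alone. As in the models of Refs.~\cite{werner,almeida}, party 1 measures a hidden quantum state. The other parties bias the distribution of that state through their choice of outcome, in the spirit of Ref.~\cite{degorre}. Our hidden vector, however, has independent heavy-tailed components. This makes it cheap to imitate steered states that are concentrated on few basis vectors.

Let $\rho=\proj\psi$, and work in a basis in which the reduced state $\rho_1$ of party 1 is diagonal. For unit vectors $u_2,\dots,u_m$, let $\ket\phi=\langle u_2\cdots u_m|\psi\rangle\in\mathbb C^d$ be the unnormalized state steered to party 1. Suppose that $\ell>0$ and $M$ satisfy
\begin{equation}\label{cond}
\prod_i\big(1+\sqrt\ell\,|\phi_i|\big)^6\leq M,\qquad\frac{\ell M}{d^{m-1}}\leq e^{-2},
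\end{equation}
for all such vectors. We show below that
\begin{equation}\label{model}
w_c(\psi)\geq\frac{\ell}{9\,d^m}.
\end{equation}
Let us first deduce the two lower bounds. Put $L=\frac18\ln d$.

For the GHZ state, $|\phi_i|=d^{-1/2}\prod_{j\geq2}|u_{j,i}|$, and we take $\ell=dL^{m-1}$. For $\tau\geq0$ and $0<\kappa\leq1$ one has $(1+\tau)^\kappa\leq1+\tau^\kappa$, hence $\ln(1+\tau)\leq\tau^\kappa/\kappa$. With $\kappa=2/(m-1)$ this gives
\begin{align}
\sum_i\ln\big(1+\sqrt\ell\,|\phi_i|\big)&\leq\frac{(m-1)L}{2}\sum_i\prod_{j\geq2}|u_{j,i}|^{2/(m-1)}\nonumber\\
&\leq\frac{(m-1)L}{2},
\end{align}
where the last step is the inequality of arithmetic and geometric means. We can thus take $M=e^{3(m-1)L}$. Using $m-2\geq(m-1)/2$ and $\sqrt d=e^{4L}$, we find
\begin{equation*}
\frac{\ell M}{d^{m-1}}=\frac{(Le^{3L})^{m-1}}{d^{m-2}}\leq(Le^{-L})^{m-1}\leq e^{-2}.
\end{equation*}
So \eqref{cond} holds, and \eqref{model} is the lower bound in \eqref{main}.

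For an arbitrary pure state, write the Schmidt decomposition $\ket\psi=\sum_i\gamma_i\ket i\ket{b_i}$ between party 1 and the others. Then $\phi_i=\gamma_i\langle u_2\cdots u_m|b_i\rangle$, and the Cauchy-Schwarz and Bessel inequalities give $\sum_i|\phi_i|\leq1$. We can thus take $M=e^{6\sqrt\ell}$. With $\sqrt\ell=(m-1)L$ we have $d^{m-1}=e^{8\sqrt\ell}$, so that $\ell M/d^{m-1}=\ell e^{-2\sqrt\ell}\leq e^{-2}$. This gives the lower bound in \eqref{best} for pure states. Mixed states follow by convexity.

\emph{Proof of inequality \eqref{model}.} -- Every generalized measurement is a coarse graining of one with rank-one elements. We may therefore write the measurement operators of party $j\geq2$ as $d\,q_{a_j}\proj{u_{a_j}}$, where the $u_{a_j}$ are unit vectors and the $q_{a_j}$ form a probability distribution. For $\bfa=(a_2,\dots,a_m)$, let $q_\bfa=\prod_jq_{a_j}$, and let $\phi_\bfa$ be the steered vector. On $\rho_w$, the outcome $\bfa$ leaves party 1 with the unnormalized state
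\begin{equation}\label{target}
\sigma_\bfa=q_\bfa\Big[w\,d^{m-1}\proj{\phi_\bfa}+(1-w)\frac{\id}{d}\Big].
\end{equation}
It suffices to reproduce these operators. Put $t_\bfa=\sqrt\ell\,\phi_\bfa$ and $\delta=\ell/d^{m-1}$. Completeness of the measurements gives
\begin{equation}\label{complete}
\sum_\bfa q_\bfa\proj{t_\bfa}=\delta\,\rho_1 .
\end{equation}

On $\mathbb C^d$, consider the probability density
\begin{equation}
\mu(\lambda)=\prod_i\frac{2}{\pi(1+|\lambda_i|^2)^3}.
\end{equation}
Its components are independent, with mean zero and $\int\mu\,|\lambda_i|^2=1$. The ratio $R_\bfa(\lambda)=\mu(\lambda-t_\bfa)/\mu(\lambda)$ therefore satisfies
\begin{equation}\label{moments}
\int d\lambda\;\mu(\lambda)R_\bfa(\lambda)\proj\lambda=\id+\proj{t_\bfa}.
\end{equation}

The main step is to show that $\bar R(\lambda)=\sum_\bfa q_\bfa R_\bfa(\lambda)$ is less than $8$, for every $\lambda$ and all measurements. We use two bounds on $R_\bfa$. First, for complex numbers $z$ and $t$, the triangle inequality gives $1+|z|^2\leq(1+|t|)^2(1+|z-t|^2)$. By \eqref{cond}, this implies $R_\bfa(\lambda)\leq M$.

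Second, the largest eigenvalue of the real Hessian of $-3\ln(1+|z|^2)$ is $6(|z|^2-1)/(1+|z|^2)^2\leq3/4$. Taylor's formula then yields
\begin{equation}\label{taylor}
\ln R_\bfa(\lambda)\leq\operatorname{Re}\langle g|t_\bfa\rangle+\tfrac38\|t_\bfa\|^2,
\end{equation}
where $g_i=6\lambda_i/(1+|\lambda_i|^2)$, so that $|g_i|\leq3$. Since $\rho_1$ is diagonal with unit trace, \eqref{complete} gives
\begin{equation*}
\sum_\bfa q_\bfa|\langle g|t_\bfa\rangle|^2\leq9\delta,\qquad\sum_\bfa q_\bfa\|t_\bfa\|^2=\delta .
\end{equation*}
By Markov's inequality, the outcomes with $|\langle g|t_\bfa\rangle|>1/2$ or $\|t_\bfa\|>1$ have total weight at most $37\delta$ under $q$. For all other outcomes, \eqref{taylor} gives $R_\bfa\leq e$. Hence
\begin{equation}
\bar R(\lambda)\leq e+37\,\delta M\leq e+37/e^2<8 .
\end{equation}

The model is now as follows. The shared variable $\lambda$ has the density $\mu(\lambda)\|\lambda\|^2/d$, which is normalized and does not depend on the settings. Party 1 simulates its measurement on the state $\lambda/\|\lambda\|$. The group outputs $\bfa$ with probability
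\begin{equation}
P(\bfa|\lambda)=q_\bfa\Big[1+\frac{R_\bfa(\lambda)-\bar R(\lambda)}{8}\Big].
\end{equation}
These numbers sum to one, and they are nonnegative because $\bar R<8$. By \eqref{complete} and \eqref{moments}, the outcome $\bfa$ leaves party 1 with the operator
\begin{equation}
q_\bfa\Big[\frac{\id}{d}+w_0\,d^{m-1}\proj{\phi_\bfa}-w_0\,\rho_1\Big],\quad w_0=\frac{\ell}{8d^m}.
\end{equation}
To cancel the last term, the parties use a second strategy with probability $w_0/(1+w_0)$. In it, party 1 measures $\rho_1$ and the group independently outputs $\bfa$ with probability $q_\bfa$. The mixture reproduces \eqref{target} exactly, with $w=w_0/(1+w_0)$. Finally, $M\geq1$ and \eqref{cond} imply $w_0\leq1/8$, so that $w\geq\ell/(9d^m)$. $\blacksquare$

Note that the noisy GHZ state is genuinely multipartite entangled as soon as $w/(1-w)>(2^{m-1}-1)/d^{m-1}$ \cite{gme}. For fixed $m$, Eq.~\eqref{main} thus shows that its thresholds for genuine multipartite nonlocality and for genuine multipartite entanglement differ by a factor of exact order $(\ln d)^{m-1}$.

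Our inequalities also hold for the models of Refs.~\cite{definitions}, which restrict signaling inside the groups, and for fully local models. The corresponding GHZ thresholds lie between $1/(1+d^{m-1})$ and the upper bound in \eqref{main}, so they are fixed up to polylogarithmic factors.

\emph{Conclusion.} -- We have given inequalities that detect the genuine multipartite nonlocality of GHZ states at visibilities of order $(\ln d/d)^{m-1}$, and that of the states \eqref{star} at visibilities of order $(\ln d)^2/d^m$. For any fixed number of parties, both orders are optimal over all measurements, and the second is also optimal over all states.

These results concern high dimensions. We have not optimized the constants: for $m=3$, the upper bound in \eqref{main} is about $0.26$ at $d=10^4$ and $0.004$ at $d=10^5$. For small $d$, the inequalities of Ref.~\cite{bbgl} remain the better choice. Our GHZ test also uses $2^k=d^{O(m)}$ settings per party and relies on rare events. It exploits the fact that white noise spreads over the whole Hilbert space \cite{acin}, so other kinds of noise need a separate analysis.

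Two questions remain open. The first is whether the factor $m$ in \eqref{main} can be removed, which would settle the regime of many parties in a fixed large dimension. The second is whether a fully local model can reach the same order as our bipartition model.

\begin{thebibliography}{99}
\bibitem{fn:half} They read $S_{m,d}\geq2^{m-2}(d-1)$, where $S_{m,d}$ is a sum of $2^m$ nonnegative terms. Each term equals $(d-1)/2$ for uniformly random outcomes. Hence $S_{m,d}\geq(1-w)2^{m-1}(d-1)$ on the state \eqref{noisy}.
\end{thebibliography}

\end{document}
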